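\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Genus three curves and Calabi--Yau double coverings]
{Short proofs of Terasoma's theorems on genus three curves and
Calabi--Yau double coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $L$ be a net of quadrics in $\PP^3$ whose discriminant is a smooth
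plane quartic $C\subset\PP(L)$. Such a net is called regular. Its eight
base points $b_1,\dots,b_8$ form a regular Cayley octad, and they define
eight planes $H_1,\dots,H_8$ in the dual space. We write $X$ for the double
covering of the dual space with branch locus $\bigcup_iH_i$. The purpose of
this paper is to give short proofs of both main theorems of Terasoma
\cite{T}, which compare the Hodge structures of $C$ and $X$.

\begin{theorem}[Theorem \ref{injective}]\label{main1}
For every regular net there is an algebraic correspondence between $C$ and
$X$ which induces an injective morphism of Hodge structures
$$
\cyl:H^1(C,\QQ)(-1)\to H^3(X,\QQ).
$$
In particular, $H^3(X,\QQ)$ is a reducible Hodge structure.
\end{theorem}

We use the correspondence of \cite{T}, where an independent unpublished
construction is attributed to Dolgachev and Merkmann. A point of $C$ is a
quadric cone, the tangent planes of the cone form a conic in the dual
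space, and this conic has two liftings to $X$. One has to show that the
liftings form two separate families over $C$, and that either family
induces an injection. In \cite{T} both facts are obtained by degenerating
$C$ to a hyperelliptic curve, following the octad along the degeneration by
means of theta characteristics, and identifying the limit of $X$ with a
quotient of the cube of that curve.

Our proof takes place on the given $X$. A resultant gives a formula for the
two families. The formula shows that a curve of the first family meets a
curve of the second if and only if they lie over the same point of $C$. So
the incidence correspondence is a positive multiple of the diagonal, and
injectivity follows. The use of an incidence correspondence to study a
cylinder map goes back to Clemens and Griffiths \cite{CG}. Our formula
reflects the classical expression, due to Sylvester and Salmon, of the
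resultant of three conics as a square minus an invariant which vanishes
when their span contains a double line (see \cite{S}). We prove directly
what we need of it.

The second theorem concerns the complement of $H^1(C,\QQ)$. Let $M$ be the
moduli space of curves of genus three with level $2n$ structure, $n\geq2$.
After an even theta characteristic is fixed, each point of the
non-hyperelliptic locus $M^0\subset M$ determines a regular net. For the
universal family of double coverings of \cite{T}, the cokernels of $\cyl$
form a variation of Hodge structures $\Coker(\cyl)$. It has the same Hodge
numbers as the primitive third cohomology of an abelian threefold.

\begin{theorem}[Theorem \ref{no abelian scheme}]\label{main2}
Let $a:\mathcal A\to M$ be a polarized abelian scheme of relative
dimension three, and let $R^3a_{*,\mathrm{prim}}\QQ$ be the cokernel of the
Lefschetz operator $R^1a_*\QQ(-1)\to R^3a_*\QQ$. Then
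$R^3a_{*,\mathrm{prim}}\QQ$ is not isomorphic to $\Coker(\cyl)$, even as a
local system. The same holds with $M$ replaced by any smooth
quasi-projective variety dominating $M^0$.
\end{theorem}

The proof in \cite{T}, which is for variations of Hodge structures on $M$,
uses Jacobian rings and a Gr\"obner basis computation by machine. A closely
related theorem of Gerkmann, Sheng, van Straten and Zuo
\cite[Theorem 1.4]{GSSZ}, on subvarieties containing the hyperelliptic
locus, rests on a computation of characteristic subvarieties. We use a
single local monodromy instead. When the octad splits into two coplanar
quadruples, the monodromy on $\Coker(\cyl)$ is unipotent and differs from
the identity by an operator of rank one or two. On a primitive exterior
cube this rank would be at least five. A Picard--Lefschetz type formula was
used earlier by Xu \cite{X} to prove Zariski density of monodromy for the
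family of all hyperplane arrangements in general position.

Section \ref{nets} contains the elementary facts on nets that we need. The
two families of conics are constructed in Section \ref{lifting}, and
Theorem \ref{main1} is proved in Section \ref{correspondence}. In Section
\ref{cokernel} we reduce Theorem \ref{main2} to the existence of one loop
in the base, and in Section \ref{degeneration} we produce that loop.

\begin{notation}
We work over $\CC$. Let $V$ be a vector space of dimension four and
$\PP(V)$ the space of lines in it. A net is a three dimensional subspace
$L\subset\Sym^2(V^*)$. A quadratic form representing $t\in\PP(L)$ is
denoted by $Q_t$, and its bilinear form by $Q_t(\ ,\ )$. We use the same
letter for a non-zero vector and for the point it defines. For
$\xi\in V^*-\{0\}$ we put $W_\xi=\ker\xi$. Tate twists are omitted in
computations.
\end{notation}

\section{Regular nets of quadrics and their tangent planes}\label{nets}

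Let $L$ be a regular net. The following lemma is classical
(cf.\ \cite[Chapter IX]{DO}).

\begin{lemma}\label{basic}
The form $Q_t$ has rank three for all $t\in C$, and no quadric of the net
is singular at a base point. The base scheme consists of eight distinct
points, no four of which are coplanar.
\end{lemma}

\begin{proof}
The derivative of $\det$ at $Q$ in the direction $Q'$ is
$\operatorname{tr}(\operatorname{adj}(Q)Q')$. It is zero if
$\rank Q\leq2$, and it is a non-zero constant times $Q'(s)$ if $Q$ has rank
three and vertex $s$. Since $C$ is smooth, every singular member therefore
has rank three and its vertex is not a base point. Hence three generators
of $L$ meet transversally, in eight points by B\'ezout's theorem. No three
of these are collinear, since their line would lie in the base locus. If
four were coplanar, the conics through them would form a pencil. Some
member of $L$ would then contain their plane and have rank at most two.
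\end{proof}

We put $\ell_i(\xi)=\xi(b_i)$, so that $H_i=\{\ell_i=0\}\subset\PP(V^*)$.
By Lemma \ref{basic}, taking the tangent plane at $b_i$ gives a linear
isomorphism
\begin{equation}\label{sigma}
\sigma_i:\PP(L)\xrightarrow{\ \simeq\ }H_i,\qquad
t\mapsto Q_t(b_i,\ \cdot\ ).
\end{equation}
For $t\in C$, let $\gamma_t\subset\PP(V^*)$ be the smooth conic formed by
the tangent planes of the cone $\{Q_t=0\}$ at its smooth points. These
conics are the fibers of a smooth ruled surface
$$
p:S=\{(t,\xi)\in C\times\PP(V^*)\mid\xi\in\gamma_t\}\to C.
$$
If $\xi\in\gamma_t$, then $Q_t|_{W_\xi}$ is the square of a non-zero linear
form, and the plane $\PP(W_\xi)$ is tangent to the cone at every smooth
point of the cone that it contains. As $b_i$ is a smooth point, we have, as
sets,
\begin{equation}\label{one point}
\gamma_t\cap H_i=\{\sigma_i(t)\}.
\end{equation}

\section{Two families of conics on the double covering}\label{lifting}

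The double covering is the hypersurface
$$
X=\{(\xi:\eta)\in\PP(1,1,1,1,4)\mid\eta^2=\ell_1(\xi)\cdots\ell_8(\xi)\}.
$$
To lift $S$ to $X$, we need a square root of $\ell_1\cdots\ell_8$ on $S$.
We use the following standard properties of the resultant
$\Res(F_1,F_2,F_3)$ of ternary forms of degrees $d_1,d_2,d_3$
(see \cite{J}).
\begin{enumerate}
\item[(R1)] It is a polynomial in the coefficients, homogeneous of degree
$d_1d_2d_3/d_i$ in $F_i$. It vanishes if and only if the forms have a
common zero in $\PP^2$.
\item[(R2)] It is multiplicative in each argument, and a permutation of the
arguments changes it at most by a sign.
\item[(R3)] A linear substitution $A$ of the variables multiplies it by
$(\det A)^{d_1d_2d_3}$. If $d_1=d_2=d_3$, it is invariant under the action
of $SL_3$ on the triple $(F_1,F_2,F_3)$.
\end{enumerate}

Fix volume forms on $V$ and $L$. Resultants of forms on $W_\xi$ will be
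computed in a basis $w_1,w_2,w_3$ with $\det(w_1,w_2,w_3,\ \cdot\ )=\xi$,
and denoted by $\Res_\xi$. By (R3), $\Res_\xi$ does not depend on this
basis and is homogeneous of degree $d_1d_2d_3$ in $\xi$.

Let $Q_1,Q_2,Q_3$ be a basis of $L$ of volume one. The function
$\xi\mapsto\Res_\xi(Q_1,Q_2,Q_3)$ is independent of this basis. It is
regular on $V^*-\{0\}$, hence a polynomial of degree eight, and by (R1) it
vanishes exactly on the eight planes $H_i$. After rescaling the vector
$b_1$, we thus have
\begin{equation}\label{chow}
\Res_\xi(Q_1,Q_2,Q_3)=\ell_1(\xi)\cdots\ell_8(\xi).
\end{equation}
For $(t,\xi)\in S$, choose the basis so that $Q_1$ represents $t$, write
$Q_1|_{W_\xi}=\lambda^2$, and put
$$
r(t,\xi)=\Res_\xi(\lambda,Q_2,Q_3).
$$

\begin{lemma}\label{root}
\begin{enumerate}
\item The number $r(t,\xi)$ is independent of the choices. It is
holomorphic in $(t,\xi)$ and homogeneous of degree four in $\xi$, and
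$r(t,\xi)^2=\ell_1(\xi)\cdots\ell_8(\xi)$.
\item If $\xi\in\gamma_t\cap\gamma_u$, then $r(t,\xi)=r(u,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula for $r^2$ follows from (R2) and \eqref{chow}. The sign of
$\lambda$ is irrelevant, because $r$ has degree four in $\lambda$. For
fixed $(t,\xi)$, the allowed bases of $L$ form a connected set, on which
$r$ is continuous and $r^2$ is constant. So $r$ is constant on it. Locally
all the choices can be made holomorphically in $(t,\xi)$, and the degree in
$\xi$ is $1\cdot2\cdot2$.

(2) Suppose that $t\neq u$, and take a basis $Q_t,Q_u,Q$ of volume one.
Then $Q_u,Q_t,-Q$ also has volume one. Writing $Q_t|_{W_\xi}=\lambda^2$ and
$Q_u|_{W_\xi}=\mu^2$, we get from (R1) and (R2)
\[
r(t,\xi)=\Res_\xi(\lambda,\mu,Q)^2=\Res_\xi(\mu,\lambda,-Q)^2=r(u,\xi).
\qedhere
\]
\end{proof}

By Lemma \ref{root} (1), we have two morphisms
$$
f_\pm:S\to X,\qquad(t,\xi)\mapsto(\xi:\pm r(t,\xi)).
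$$
Let $Z_i\subset S\times S$ be the curve formed by the pairs $(x,x)$ with
$x=(t,\sigma_i(t))$, $t\in C$. The map $p\times p$ sends $Z_i$
isomorphically onto the diagonal of $C\times C$.

\begin{proposition}\label{incidence}
We have
$\{(x,x')\in S\times S\mid f_+(x)=f_-(x')\}=Z_1\cup\dots\cup Z_8$.
\end{proposition}

\begin{proof}
If $f_+(x)=f_-(x')$, then $x=(t,\xi)$ and $x'=(u,\xi)$ with
$r(t,\xi)=-r(u,\xi)$. Lemma \ref{root} gives $r(t,\xi)=0$, so that
$\xi\in H_i$ for some $i$. Then $\sigma_i(t)=\xi=\sigma_i(u)$ by
\eqref{one point}, and $t=u$ by \eqref{sigma}. Conversely, $f_+$ and $f_-$
agree over each $H_i$.
\end{proof}

\section{Injectivity of the cylinder map}\label{correspondence}

By Lemma \ref{basic}, the branch locus has normal crossings. So $X$ is
locally a quotient of $\CC^3$ by a group of sign changes. Its rational
cohomology therefore carries pure Hodge structures and satisfies Poincar\'e
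duality, and we have morphisms of Hodge structures
$$
\cyl_\pm=f_{\pm*}\,p^*:H^1(C,\QQ)(-1)\to H^3(X,\QQ).
$$
They are induced by the surfaces $(p,f_\pm)(S)\subset C\times X$. The
covering involution exchanges $f_+$ and $f_-$, and it acts on $H^3(X,\QQ)$
by $-1$ because $H^3(\PP^3,\QQ)=0$. Thus $\cyl_-=-\cyl_+$. We put
$\cyl=\cyl_+$. Up to the choice between the two families, this is the
cylinder map of \cite{T}.

\begin{theorem}\label{injective}
There is an integer $m>0$ such that
$$
\int_X\cyl_+(\alpha)\cup\cyl_-(\beta)=m\int_C\alpha\cup\beta
\qquad\text{for all }\alpha,\beta\in H^1(C,\QQ).
$$
Consequently $\cyl$ is injective and $H^3(X,\QQ)$ is reducible.
\end{theorem}

\begin{proof}
Let $F=f_+\times f_-:S\times S\to X\times X$, and let $\Delta$ be the
diagonal of $X\times X$. By Proposition \ref{incidence}, the class
$F^*[\Delta]\in H^6(S\times S,\QQ)$ is supported on $\bigcup_iZ_i$, which
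has codimension three. Hence $F^*[\Delta]=\sum_im_i[Z_i]$, where $m_i$ is
the local intersection multiplicity at a general point of $Z_i$. The smooth
quartic $\sigma_i(C)\subset H_i$ lies in no other $H_j$, so $F$ maps such a
point into the smooth locus of $X\times X$. Thus $m_i$ is the multiplicity
of a proper intersection of smooth varieties, and it is a positive integer.
By the projection formula,
$$
\int_X\cyl_+(\alpha)\cup\cyl_-(\beta)
=\int_{S\times S}F^*[\Delta]\cup(p^*\alpha\times p^*\beta)
=\Big(\sum_im_i\Big)\int_C\alpha\cup\beta.
$$
Since the cup product on $H^1(C,\QQ)$ is non-degenerate, $\cyl$ is
injective. Its image has types $(2,1)$ and $(1,2)$. It is a proper
substructure because $X$ is Calabi--Yau, so that $H^{3,0}(X)\neq0$.
\end{proof}

A homomorphism of local systems on a connected base has constant rank. So
the injectivity also holds at the hyperelliptic fibers which are allowed in
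the relative statement \cite[Theorem 5.1]{T}.

\section{Cokernel of the cylinder map and exterior cubes}\label{cokernel}

\begin{definition}
Let $T$ be a smooth connected quasi-projective variety. Consider a
$\PP^3$-bundle over $T$, an algebraic family of regular nets in its fibers,
and a double covering $\Xi:\mathcal X\to T$ of the dual bundle branched
along the planes dual to the base points. We call this family
\emph{complete} if a general regular net is projectively equivalent to one
of its members.
\end{definition}

Projective equivalence classes of regular nets correspond bijectively to
non-hyperelliptic curves of genus three with an even theta characteristic
\cite[Chapter IX]{DO}. Hence the universal family over $M^0$ is complete,
and so is its pull back by any dominant morphism $T\to M^0$.

Locally on $T$, the maps $f_\pm$ can be constructed with parameters, and
they are unique up to exchange. So the images of $\cyl$ form a local
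subsystem of $R^3\Xi_*\QQ$. The quotient is $\Coker(\cyl)$. We compare its
monodromy with that of an exterior cube.

Let $E$ be a six dimensional $\QQ$-vector space with a symplectic form
$(\ ,\ )$, and let $\phi\in\bigwedge^2E$ be the dual bivector. The kernel
$\bigwedge^3_{\mathrm{prim}}E$ of the contraction $\bigwedge^3E\to E$ is
isomorphic to $\bigwedge^3E/(\phi\wedge E)$ as a representation of $Sp(E)$.

\begin{proposition}\label{rank five}
If $g\in Sp(E)$ and $g^2\neq1$, then $g-1$ has rank at least five on
$\bigwedge^3_{\mathrm{prim}}E$.
\end{proposition}

\begin{proof}
If $(v,gv)=0$ for all $v$, then $(v,gw)=(gv,w)=(v,g^{-1}w)$ for all $v,w$,
and $g^2=1$. So we can choose $v$ with $(v,gv)\neq0$. Let $E'$ be the
orthogonal complement of the span of $v$ and $gv$. The kernel $K$ of the
contraction $\bigwedge^2E'\to\QQ$ has dimension five, and
$v\wedge K\subset\bigwedge^3_{\mathrm{prim}}E$. For $0\neq\psi\in K$ we
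have
$$
gv\wedge\big(g(v\wedge\psi)-v\wedge\psi\big)=-gv\wedge v\wedge\psi\neq0.
$$
Hence $g-1$ is injective on $v\wedge K$.
\end{proof}

\begin{proposition}\label{rank two}
For every complete family there is a loop in $T$ whose monodromy on
$\Coker(\cyl)$ has the form $1+N$, where $N^2=0$ and $1\leq\rank N\leq2$.
\end{proposition}

The loop is constructed in the next section. The two propositions give the
following theorem. It contains Theorem \ref{main2}, since an isomorphism
over $M$ would restrict to one over $M^0$.

\begin{theorem}\label{no abelian scheme}
For a complete family over $T$ and a polarized abelian scheme
$a:\mathcal A\to T$ of relative dimension three, the local systems
$\Coker(\cyl)$ and $R^3a_{*,\mathrm{prim}}\QQ$ are not isomorphic.
\end{theorem}

\begin{proof}
Let $g\in Sp(E)$ be the monodromy of the loop of Proposition \ref{rank two}
on a fiber $E$ of $R^1a_*\QQ$. If the two local systems were isomorphic,
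$g$ would act on $\bigwedge^3_{\mathrm{prim}}E$ as $1+N$. Since
$(1+N)^2=1+2N\neq1$, we would have $g^2\neq1$. Proposition \ref{rank five}
would then give $\rank N\geq5$, a contradiction.
\end{proof}

\section{Degeneration giving the loop in Proposition \ref{rank two}}
\label{degeneration}

\subsection{An octad with two coplanar quadruples}

Let $\Gamma$ be an elliptic curve, embedded in $\PP(V)$ by four times its
origin. It is the intersection of two quadrics $Q_2$ and $Q_3$, and four
distinct points of $\Gamma$ are coplanar if and only if their sum is zero.
Choose $b_1,\dots,b_8\in\Gamma$ general subject to
$$
b_1+b_2+b_3+b_4=0,\qquad b_5+b_6+b_7+b_8=0.
$$
These points are distinct, and no other four of them have sum zero. In
particular, no three are collinear and no five are coplanar. Let $Q_1$ be
the union of the two planes. The base scheme of the net
$L_0=\langle Q_1,Q_2,Q_3\rangle$ is the reduced set $\{b_1,\dots,b_8\}$.

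Let $P\to T$ be the bundle of isomorphisms from the fibers of the given
$\PP^3$-bundle to $\PP(V)$. By completeness, the natural map from $P$ to
the Grassmannian of nets in $\PP(V)$ is dominant. It extends to a
surjective morphism on some projective compactification $\overline P$. Take
an irreducible curve in $\overline P$ which meets $P$ and passes through a
point over $L_0$, and normalize it. We obtain a family of nets $L_\tau$ over
a small disk $D$, with center $L_0$, whose restriction to $D^*=D-\{0\}$ is
induced by a map $D^*\to T$.

As the base scheme of $L_0$ is finite and reduced, the $b_i$, and with them
the linear forms $\ell_i$, extend holomorphically in $\tau\in D$. The pull
back of $\mathcal X$ to $D^*$ has an equation
$\eta^2=c(\tau)\ell_1\cdots\ell_8$ with $c$ nowhere zero. After the base
change $\tau\mapsto\tau^2$, the function $c$ has a square root, so we may
assume that $c=1$. We show that the image in $T$ of a small circle in $D^*$
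is the required loop.

\subsection{Nodes of the Kummer covering}

As in \cite{T} and \cite{GSSZ}, we pass to the intersection of four
diagonal quadrics
$$
Y_\tau=\{(y_1:\dots:y_8)\in\PP^7\mid
(y_1^2,\dots,y_8^2)=(\ell_1(\xi),\dots,\ell_8(\xi))
\text{ for some }\xi\in V^*\}.
$$
Let $G\subset SL_8$ be the group of changes of an even number of signs. Its
invariants are generated by the $y_i^2$ and $\eta=y_1\cdots y_8$. Hence
$X_\tau=Y_\tau/G$ and $H^3(X_\tau,\QQ)=H^3(Y_\tau,\QQ)^G$. The Poincar\'e
residue along the four quadrics is a $G$-invariant generator $\omega$ of
the relative dualizing sheaf of the family $(Y_\tau)_{\tau\in D}$.

Over a point where the planes $H_i$ cross normally, $Y_\tau$ is obtained by
extracting square roots of local coordinates, so the family is smooth
there. This leaves the points $H_1\cap\dots\cap H_4$ and
$H_5\cap\dots\cap H_8$ for $\tau=0$. Over each of them lie eight points of
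$Y_0$, which form one $G$-orbit. For the first orbit, write
$$
\ell_4=c_1\ell_1+c_2\ell_2+c_3\ell_3+\varepsilon\ell_8
$$
with coefficients holomorphic in $\tau$. Here $c_i(0)\neq0$, and
$\varepsilon$ vanishes exactly at $\tau=0$. In the chart $y_8=1$, the
coordinates $y_5,y_6,y_7$ are non-zero on this orbit, so locally they are
holomorphic functions of $y_1,y_2,y_3,\tau$. With $z_i=\sqrt{-c_i}\,y_i$
for $i\leq3$ and $z_4=y_4$, the family has the local equation
\begin{equation}\label{node}
z_1^2+z_2^2+z_3^2+z_4^2=\varepsilon(\tau).
\end{equation}
The second orbit is treated in the same way.

The vanishing cycle of \eqref{node} is the sphere
$\delta=\sqrt{\varepsilon}\,S^3$, where $S^3\subset\mathbf R^4$ is the unit
sphere. We recall the standard computation of its period. Locally
$\omega=h(z,\tau)\,dz_1\wedge dz_2\wedge dz_3/z_4$ with $h(0,0)\neq0$, and
$dz_1\wedge dz_2\wedge dz_3/z_4$ restricts to the volume form of $S^3$ up
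to sign. So for small $\tau\neq0$,
\begin{equation}\label{period}
\int_\delta\omega
=\pm\,\varepsilon(\tau)\big(2\pi^2h(0,0)+o(1)\big)\neq0.
\end{equation}

\subsection{Proof of Proposition \ref{rank two}}

Fix a small $\tau\neq0$. Let $\delta_1,\dots,\delta_{16}\in H^3(Y_\tau,\QQ)$
be the classes of the vanishing cycles, and let $k_j>0$ be the order at
$0$ of the corresponding function $\varepsilon$. By the Picard--Lefschetz
formula \cite[Expos\'es XIV, XV]{SGA}, the monodromy on $H^3(Y_\tau,\QQ)$
along the circle, suitably oriented, is $1+N$ with
$$
Nx=\sum_{j=1}^{16}k_j\,(x,\delta_j)\,\delta_j.
$$
Here $(\ ,\ )$ is the intersection form. It is alternating and the spheres
are disjoint, so $N^2=0$.

If $x$ is $G$-invariant, then so is $Nx$. Hence $Nx$ is a linear
combination of the $G$-averages of the $\delta_j$. Up to sign there are
only two such averages, one for each orbit of nodes. Thus $N$ has rank at
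most two on $H^3(X_\tau,\QQ)$, and therefore on $\Coker(\cyl)$.

Finally, the $\delta_j$ are real classes, so \eqref{period} gives
$$
(N\omega,\overline\omega)
=-\sum_{j=1}^{16}k_j\,\Big|\int_{\delta_j}\omega\,\Big|^2\neq0.
$$
The image of $\cyl$ has types $(2,1)$ and $(1,2)$, so it is orthogonal to
$\overline\omega$. Hence $N\omega$ does not lie in the complexification of
this image. As $\omega\in H^3(X_\tau,\CC)$, the operator induced by $N$ on
$\Coker(\cyl)$ is not zero. \qed

\end{document}
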